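\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts, amsthm, amsmath}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sL}{(\vec{\sigma},\vec{L})}

\title{{\bf Superintegrable systems with spin-orbital interaction and integrals of motion of arbitrary order}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all spherically symmetric Hamiltonians with a scalar and a spin-orbital potential, for two particles of spin $0$ and $\frac12$, that have a nontrivial integral of motion. The integral may be a matrix differential operator of any order and of any tensor type. Such Hamiltonians form nine explicit families. Two of them are deformations of the Coulomb system and of the harmonic oscillator. In the other seven an integral reflects the spectrum of $\sL$. Four of these depend on an integer $N$ and have no nontrivial integral of order less than $N$, so no search of bounded order can find them all.
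\end{abstract}

\section{Introduction}\label{intro}

The aim of this article is to complete the classification of spherically symmetric superintegrable systems of two nonrelativistic particles in $E_3$, with spins $\frac12$ and $0$, whose relative motion is governed by
\begin{equation}\label{H}
H=-\frac12\nabla^2+V_0(r)+V_1(r)\,\sL\,.
\end{equation}
Here $\vec p=-i\vec\nabla$, $\vec L=\vec x\wedge\vec p$ and $\sigma_i$ are the Pauli matrices. We set $\hbar=1$; it is restored by multiplying $V_0$ by $\hbar^2$ and $V_1$ by $\hbar$. The potentials are smooth, possibly complex, functions on an open interval $I\subset(0,\infty)$. An \emph{integral of motion} is a $2\times2$ matrix differential operator, with smooth coefficients on the shell $r\in I$, that commutes with $H$. The operators
\begin{equation}\label{triv}
H\,,\qquad K=\sL+1\,,\qquad \vec J=\vec L+\tfrac12\vec\sigma
\end{equation}
are always integrals. Polynomials in them are called \emph{trivial}.

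Winternitz and Yurdu\c{s}en \cite{WY} studied first-order integrals and showed that four systems occur. Second-order scalars, pseudoscalars, vectors and axial vectors were treated by D\'esilets, Winternitz and Yurdu\c{s}en \cite{DWY}, and second-order two-index tensors and pseudotensors by Yurdu\c{s}en, Tuncer and Winternitz \cite{YTW}. Riglioni, Gingras and Winternitz \cite{RGW} constructed a superintegrable Coulomb system with an arbitrary inverse square spin-orbital term. The degeneracies of the oscillator with constant $V_1$ have been studied in \cite{UT,Bal,HBS}. Recent classifications concern first-order integrals for two particles of spin $\frac12$ \cite{TY,TTY,TY2}. In all these classifications the order and the tensor type are fixed in advance, and we know of none for (\ref{H}) beyond order two.

We remove both restrictions. For a constant $\gamma$, write
\begin{equation}\label{WU}
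V_1=\frac{2\gamma-1}{2r^2}+\frac W2\,,\qquad V_0=\frac{\gamma^2}{2r^2}+\frac{\gamma W+U}{2}\,,
\end{equation}
and put $\rho=\pm\sqrt{1+\beta r^2}$, $\rho_j=\pm\sqrt{1+\beta_jr^2}$, with any choice of signs. We shall prove that $H$ has a nontrivial integral if and only if it appears in Table~\ref{tab}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{2.15}
\begin{tabular}{c|c|c|l}
 & $W$ & $U$ (up to an additive constant) & conditions\\ \hline
1 & $0$ & $-\dfrac1{4r^2}+\dfrac\alpha r$ & $\gamma$ arbitrary\\
2 & $q\omega$ & $-\dfrac1{4r^2}+\omega^2r^2$ & $\gamma$ arbitrary, $q\in\mathbb Q$\\ \hline
3 & $0$ & arbitrary & \\
4 & $\dfrac1{r^2\rho}$ & $\dfrac{\alpha\rho}{r}$ & \\
5 & $\dfrac N{r^2\rho}$ & $\dfrac{N^2-1}{4r^2}$ & $N=3,5,7,\dots$\\
6 & $\dfrac N{r^2\rho}$ & $\dfrac{N^2-1}{4r^2}+\dfrac\alpha{\rho^2}+\dfrac{3\beta}{4\rho^4}$ & $N=2,4,6,\dots$\\
7 & $\dfrac N{r^2\rho}$ & $\dfrac{N^2-1}{4r^2}-\dfrac{3\beta}{4\rho^2}-\dfrac{21\beta}{4\rho^4}$ & $N=2,4,6,\dots$\\
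8 & $\pm\dfrac{N+\rho}{r^2\rho}$ & $\dfrac{N(N+2\rho)}{4r^2\rho^2}+\dfrac{N\beta}{2\rho^3}$ & $N=3,5,7,\dots$\\
9 & $\dfrac1{r^2\rho_1}+\dfrac1{r^2\rho_2}$ & $\dfrac{(\sqrt F)''}{\sqrt F}+\dfrac\alpha{F^2}$ & $F=\dfrac{\rho_1+\rho_2}r$, \ $\beta_1\ne\beta_2$
\end{tabular}
\caption{The superintegrable potentials, in the notation (\ref{WU}). In families 3--9, $2\gamma$ is an arbitrary integer. The constants $\alpha$, $\omega$, $\beta_j$ and $\beta\neq0$ are arbitrary.}\label{tab}
\end{table}

Several of our tools are standard. Building integrals from operators that shift a separation constant goes back to the factorization method \cite{IH}; see also \cite{KKM}. The absence of logarithms at the poles of Darboux related potentials was exploited by Duistermaat and Gr\"unbaum \cite{DG}. We also use the formal WKB expansion and a theorem on primes in progressions \cite{Br,Er}.

In Section \ref{reduction} we reduce the problem to two kinds of radial intertwining relations, reflections and shifts. Their determining equations are derived and analyzed in Section \ref{determ}, and solved in Sections \ref{refl} and \ref{shift}. Section \ref{results} compares the outcome with earlier work and gives explicit integrals. The classification is stated as a theorem in Section \ref{conclusion}. The Appendix contains an arithmetic lemma.

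\section{Reduction to radial intertwining operators}\label{reduction}

\subsection{Trivial integrals}

\begin{lemma}\label{Ltriv}
An integral of motion is trivial if and only if it commutes with $K$.
\end{lemma}

\begin{proof}
The operators (\ref{triv}) commute with $K$. Conversely, let $X$ commute with $H$ and $K$, and let $a(\vec x,\vec p)$ be its principal symbol. The matrix $a$ commutes with $\sL$, so $[H,X]=0$ gives the Poisson relation $\{\vec p^{\,2},a\}=0$. Since $\vec L^2=K^2-K$, also $\{\vec L^2,a\}=0$.

By the first relation the entries of $a$ are Euclidean Killing tensors, hence polynomials in $\vec p$ and $\vec L$ \cite{Th}. The flow of $\vec L^2$ fixes $\vec L$ and rotates $\vec p$ about it. Averaging over this flow, we write each entry as $g(\vec p^{\,2},\vec L)/(\vec L^2)^s$ with a polynomial $g$. If $s>0$, then $g$ vanishes at the complex points of phase space with $\vec L^2=0$. There $\vec p^{\,2}$ takes all nonzero values, so $\vec L^2$ divides $g$. We can therefore take $s=0$.

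As $a$ commutes with $\sL$, it follows that $a=a_0+a_1\sL$, where $a_0,a_1$ are scalar polynomials in $\vec p^{\,2}$ and $\vec L$. This is the symbol of a trivial integral. Subtract that integral and use induction on the order.
\end{proof}

\subsection{Shifts and reflections}

On spinor functions on the unit sphere, the eigenvalues of $K$ are the nonzero integers $k$. The eigenspace $\cV_k$ is irreducible, with $j=|k|-\frac12$. Put $\zeta=(x_1+ix_2)/r$ and $\Sigma=(\vec\sigma,\vec x)/r$, so that $K\Sigma=-\Sigma K$. The highest weight vectors are $\Omega_k=\zeta^{k-1}(1,0)^T$ and $\Omega_{-k}=\Sigma\Omega_k$ for $k\geq1$. In the notation (\ref{WU}),
\begin{equation}\label{radial}
2H=r^{-1}h(K+\gamma-1)\,r\,,\qquad h(\kappa)=-\partial_r^2+u_\kappa\,,\qquad u_\kappa=\kappa^2\xi+\kappa W+U\,,\qquad \xi=\frac1{r^2}\,.
\end{equation}
For the moment take $\gamma=1$. Let $\tau(k)=\pm k+m$ with $m\in\mathbb Z$. We call $\tau$ \emph{admissible} if
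\begin{equation}\label{adm}
A(k)\,h(k)=h(\tau(k))\,A(k)
\end{equation}
for some ordinary differential operator $A(k)\neq0$ whose coefficients are smooth in $r$ and polynomial in $k$. Taking products and transposes, we see that the admissible maps form a group.

\begin{lemma}\label{Lred}
{\rm(a)} If $\tau\neq{\rm id}$ is admissible, there is a nontrivial integral $X$ with $KX=X\tau(K)$.

{\rm(b)} Let $f$ be a polynomial. If some integral of order $n$ does not commute with $f(K)$, then some $\tau$ with $f\circ\tau\neq f$ is admissible, with $A$ of order at most $n$.
\end{lemma}

\begin{proof}
(a) Multiplication by $\zeta$ maps $\cV_k$ into $\cV_{k+1}+\cV_{k-1}+\cV_{-k}$. The differential operator
\[
T=K^2\zeta-\zeta K^2+K\zeta+\zeta K
\]
multiplies the component in $\cV_{k'}$ by $(k'-k+1)(k'+k)$. Hence $KT=T(K+1)$, and $T\Omega_k=2(2k+1)\Omega_{k+1}$ for $k\ge1$. One of the operators $Y=T^{|m|}$, $\Sigma T^{|m|}\Sigma$, $T^{|m|}\Sigma$, $\Sigma T^{|m|}$ therefore satisfies $KY=Y\tau(K)$, and it is nonzero on infinitely many $\cV_k$. Then
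\begin{equation}\label{lift}
X=Y\,r^{-1}A(K)\,r
\end{equation}
commutes with $H$, and $[K,X]=X(\tau(K)-K)\neq0$.

(b) Let $X$ be the integral. Its isotypic components under rotations are integrals of order at most $n$, and one of them does not commute with $f(K)$. So we may assume that $X$ is a component of weight $\nu$ of a tensor operator. Fix an integer $a\geq0$ and the sign of $k$. For large $|k|$,
\[
X\big(r^{-1}\psi(r)J_-^a\Omega_k\big)=\sum_\tau r^{-1}\big(B_\tau(k)\psi\big)\,J_-^{a_\tau}\Omega_{\tau(k)}\,.
\]
The sum runs over a finite set of maps independent of $k$, and $a_\tau=a-\nu+|\tau(k)|-|k|\ge0$ is also independent of $k$. Each $B_\tau(k)$ has order at most $n$ and satisfies (\ref{adm}).

Apply $J_+^{a_\tau}\prod_{\tau'\neq\tau}(K-\tau'(k))$. The right side becomes $r^{-1}(A(k)\psi)\Omega_{\tau(k)}$, where $A(k)$ is a nonzero multiple of $B_\tau(k)$. Where $\zeta\ne0$, the left side is $\zeta^{|k|}$ times a polynomial in $k$. Hence $A(k)$ is polynomial in $k$, and (\ref{adm}) holds identically.

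Suppose that $A$ vanishes for all $\tau$ with $f\circ\tau\neq f$, all $a$ and both signs. Then $[f(K),X]$ annihilates $r^{-1}\psi J_-^a\Omega_k$ for large $|k|$, and by polynomiality for all $k$. These functions span a dense subspace, so $[f(K),X]=0$, a contradiction.
\end{proof}

By Lemmas \ref{Ltriv} and \ref{Lred}, a nontrivial integral exists exactly when a shift $k\mapsto k+m$ with $m>0$, or a reflection $k\mapsto m-k$, is admissible. For a reflection we choose $\gamma=1-\frac m2$, which turns it into $\kappa\mapsto-\kappa$.

\section{Determining equations for an intertwining operator}\label{determ}

\subsection{Derivation}

In both cases we must solve $A(-\partial_r^2+u_-)=(-\partial_r^2+u_+)A$. Put $S=\frac12(u_++u_-)-E$ and $D=\frac12(u_+-u_-)$, where $E$ is a spectral parameter. Explicitly,
\begin{align}
\text{reflection:}&\quad u_\pm=u_{\pm\kappa}\,, & S&=\kappa^2\xi+U-E\,, & D&=\kappa W\,;\label{SDr}\\
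\text{shift:}&\quad u_\pm=u_{\kappa\pm m/2}\,, & S&=u_\kappa+\tfrac14m^2\xi-E\,, & D&=m\kappa\xi+\tfrac12mW\,.\label{SDs}
\end{align}
Write $A=\sum_i(A_{i1}\partial_r+A_{i0})(-\partial_r^2+u_-)^i$. On solutions of $\psi''=(u_--E)\psi$ it acts as
\begin{equation}\label{Apsi}
A\psi=P\psi'+\big(G-\tfrac12P'\big)\psi\,,
\end{equation}
where $P$ and $G$ are polynomials in $\kappa$ and $E$ that determine $A$. The condition $(A\psi)''=(u_+-E)A\psi$ gives the determining equations
\begin{gather}
G'=DP\,,\label{det1}\\
P'''-4SP'-2S'P+4DG=0\,.\label{det2}
\end{gather}
Given (\ref{det1}), the left side of (\ref{det2}) times $\frac12P$ is the derivative of
\begin{equation}\label{R}
R=\tfrac12PP''-\tfrac14P'^2-SP^2+G^2\,.
\end{equation}
A reflection with $W\equiv0$ is realized by $A=1$. This is family 3, and we exclude it from now on.

\subsection{Terms of highest degree}\label{top}

Give $\kappa$ degree $1$ and $E$ degree $2$. Put $E=\mu\kappa^2$ and $y^2=\xi-\mu$. Derivatives in $r$ are taken at fixed $\mu$. With $d=\max(\deg P+1,\deg G)$, let $P_0$, $G_0$ and $D_0$ be the coefficients of $\kappa^{d-1}$ in $P$, of $\kappa^d$ in $G$ and of $\kappa$ in $D$. Then $\Phi_0(y)=G_0+yP_0$ is a nonzero polynomial in $y$, whose degree does not exceed the order of $A$. Equations (\ref{det1}) and (\ref{det2}) give
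\begin{equation}\label{Phi0}
\Phi_0'=\frac{D_0}y\,\Phi_0\,.
\end{equation}
Hence $\Phi_0(y)\Phi_0(-y)=R_0(\mu)$ is a nonzero polynomial with constant coefficients.

The zeros of $R_0(\xi(r))$ cut $I$ into finitely many intervals, and we work on one of them. Nothing is lost by this. Apart from the arbitrary $U$ of family 3, the potentials we shall find are analytic for $r>0$ except at points where $W$ is unbounded. Smoothness then forces the same formulas on adjacent intervals.

The leading coefficient of $\Phi_0$ is constant, and each root has the form $\pm\sqrt{\xi+\beta}$ with $R_0(-\beta)=0$. Two opposite roots combine into the factor $-(\mu+\beta)$. If $w^2=\xi+\beta$, then $(\log(y-w))'=-w'/y$. Therefore
\begin{equation}\label{prod}
\Phi_0=c(\mu)\prod_{j=1}^t(y-w_j)^{n_j}\,,\qquad D_0=-\sum_{j=1}^tn_jw_j'=\sum_{j=1}^t\frac{n_j}{r^2\rho_j}\,,\qquad w_j=\frac{\rho_j}r\,,
\end{equation}
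with distinct $\beta_j$ and positive integers $n_j$. The $w_j$ and $n_j$ are determined by $D_0$, and $P_0\neq0$. For a reflection $D_0=W$. For a shift $t=1$, $w_1=1/r$ and $n_1=m$.

\subsection{The next two orders}

Let $\F$ be the linear span of the functions $\xi^i$ and $(\xi+\beta)^{-i-1/2}$, where $i=0,1,2,\dots$ and $\beta\in\C$. The value $\beta=0$ contributes the positive odd powers of $r$.

\begin{lemma}\label{Lwkb}
For a reflection,
\begin{equation}\label{wkbr}
12WU-W''-\Big(\frac{2W^3-\xi''W}{\xi'}\Big)'\in\xi'\F\,.
\end{equation}
For a shift,
\begin{equation}\label{wkbs}
W\in\xi'\F\,,\qquad U+\tfrac14\xi+\tfrac14(r^3W^2)'\in r^{-1}\F\,.
\end{equation}
\end{lemma}

\begin{proof}
Consider Laurent polynomials in $y$ with smooth coefficients, divided by polynomials in $\mu$ with constant coefficients. We call their derivatives \emph{exact}. For any function $f(r)$,
\begin{equation}\label{parts}
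fy^{-5}-\tfrac23(f/\xi')'\,y^{-3}\quad\text{is exact.}
\end{equation}

We claim that if $fy^{-3}$ is exact, then $f\in\xi'\F$. Write $fy^{-3}=(Z/y)'$ with $Z$ rational in $\mu$. A pole of $Z$ at $\mu=\xi$ would produce a power of $y$ below $y^{-3}$. So $Z=\sum_{i\geq0}Z_i\mu^i+\sum_{\beta}\sum_{i\geq1}Z_{\beta,i}(\mu+\beta)^{-i}$. With a dot for $d/d\xi$, we have $(\xi-\mu)\dot Z-\frac12Z=f/\xi'$, that is,
\[
\dot Z_{i-1}=\xi\dot Z_i-\tfrac12Z_i\,,\qquad(\xi+\beta)\dot Z_{\beta,i}-\tfrac12Z_{\beta,i}=\dot Z_{\beta,i+1}\quad(i\ge1)\,,\qquad \frac f{\xi'}=\xi\dot Z_0-\tfrac12Z_0-\sum_\beta\dot Z_{\beta,1}\,.
\]
By descending induction $Z_i\in\C[\xi]$ and $Z_{\beta,i}\in(\xi+\beta)^{1/2}\,\C[(\xi+\beta)^{-1}]$. This proves the claim.

Now let $\eta_\pm=\kappa y+\dots$ be the formal solutions, in powers of $1/\kappa$, of $\eta'+\eta^2=u_\pm-E$. By (\ref{Apsi}),
\begin{equation}\label{ric}
\eta_+-\eta_-=\Phi'/\Phi\,,\qquad\Phi=P\eta_-+G-\tfrac12P'=\kappa^d\big(\Phi_0+O(\kappa^{-1})\big)\,.
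\end{equation}
Since $1/\Phi_0(y)=\Phi_0(-y)/R_0(\mu)$, the coefficients of all negative powers of $\kappa$ in (\ref{ric}) are exact. With $Q=u_\pm-E$, the part of $\eta_\pm$ odd in $y$ is given by the WKB formula
\begin{equation}\label{wkb}
Q^{1/2}+\frac{Q''}{48\,Q^{3/2}}+\frac5{48}\Big(\frac{Q'}{Q^{3/2}}\Big)'+O(\kappa^{-3})\,.
\end{equation}
Its third term is exact and can be dropped.

For a reflection, the coefficient of $\kappa^{-2}$ in the difference of the two expressions (\ref{wkb}) is
\[
\frac{W''-12WU}{24\,y^3}+\frac{2W^3-\xi''W}{16\,y^5}\,.
\]
Now (\ref{parts}) and the claim give (\ref{wkbr}).

For a shift, put $Q_0=\kappa^2\xi-E$ and note that $\xi''=6\xi^2$. The difference is obtained by applying $m\partial_\kappa+\frac{m^3}{24}\partial_\kappa^3+\dots$, at fixed $E$, to
\[
Q_0^{1/2}+\frac{\kappa W}{2Q_0^{1/2}}+\frac U{2Q_0^{1/2}}+\frac{\kappa^2(\xi^2-W^2)}{8Q_0^{3/2}}+\dots\,.
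\]
The coefficient of $\kappa^{-1}$ is $-m\mu W/(2y^3)$, so $W\in\xi'\F$. The coefficient of $\kappa^{-2}$ is
\[
-\frac{m\xi U}{2y^3}+\frac{m(\xi^2-W^2)}8\Big(\frac2{y^3}-\frac{3\xi}{y^5}\Big)+\frac{m^3}8\Big(\frac{\xi^3}{y^5}-\frac{\xi^2}{y^3}\Big)\,.
\]
By (\ref{parts}) this equals $-\frac12m\xi\big(U+\frac14\xi+\frac14(r^3W^2)'\big)y^{-3}$ up to an exact term.
\end{proof}

Thus $W$ and $U$ are meromorphic on the compact Riemann surface $\mathcal C$ defined by $r$ and finitely many radicals $\sqrt{1+\beta r^2}$. \emph{We may assume that $P$ and $G$ are meromorphic on $\mathcal C$ too.} Indeed, the leading coefficient of an intertwining operator is independent of $r$. Allowing rational dependence on $\kappa$, choose a monic one $\partial_r^n+a_1\partial_r^{n-1}+\dots+a_n$ of least order. Each $a_i'$ is a differential polynomial in $u_\pm,a_1,\dots,a_{i-1}$. So the $a_i$ continue analytically along paths that avoid a finite subset of $\mathcal C$, and have at most power growth near that subset. Continuation along a closed path changes the operator by an intertwining operator of lower order, which must be zero. Hence the $a_i$ are meromorphic. Finally we clear the denominators in $\kappa$.

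\subsection{Behavior at a finite point}\label{local}

Fix a point of $\mathcal C$ over $r_0\neq0,\infty$, and put $\beta=-r_0^{-2}$ and $\rho=\sqrt{1+\beta r^2}$. All our functions are Laurent series in $\rho$, holomorphic functions of $r$ are series in $\rho^2$, and $\partial_r=(\beta r/\rho)\partial_\rho$. In this Subsection we assume that
\begin{equation}\label{Wloc}
W=\frac n{r^2\rho}+(\text{holomorphic function of }r)\,.
\end{equation}
For a reflection this always holds, and we choose the sign of $\rho$ so that $n$ is a nonnegative integer. Put $\nu=n$ for a reflection and $\nu=0$ for a shift.

By (\ref{prod}), $\Phi_0=c(\mu)(y-\rho/r)^\nu B(y)$, where $B$ has coefficients holomorphic in $r$. Let $B_{\rm e}$ and $B_{\rm o}$ be the even and odd parts of $B(y)$ at $r_0$. As the $\beta_j$ are distinct, $B_{\rm e}$ and $B_{\rm o}$ are coprime, $B_{\rm e}(0)\neq0$, and $B_{\rm o}=0$ only if $B=1$. We have $P_0=\pi_0+\pi_1\rho+\dots$ with
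\begin{equation}\label{pi}
(\pi_0,\pi_1)=c(\mu)\,y^{\nu-2}\times\begin{cases}(yB_{\rm o},\,-\nu B_{\rm e}/r_0)\,,&\nu\text{ even},\\(yB_{\rm e},\,-\nu B_{\rm o}/r_0)\,,&\nu\text{ odd}.\end{cases}
\end{equation}
So $\pi_0\neq0$, except when $B=1$ and $\nu>0$ is even, and then $\pi_1\neq0$. Write $P=\sum_{i\geq e}P^{(i)}\rho^i$ with $P^{(e)}\neq0$. Then $e\leq1$, and $M=2-e$ is a positive integer.

If $U$ had a pole of order $a>4$ in $\rho$, then $4SP'+2S'P$ would have exact order $e-a-2$. The other terms of (\ref{det2}) have order at least $e-6$, so this is impossible. Hence $U=d_4\rho^{-4}+d_3\rho^{-3}+\dots$, and the coefficient of $\rho^{e-6}$ in (\ref{det2}) gives
\begin{equation}\label{d4}
d_4=\tfrac14\beta(4-M^2)\,.
\end{equation}
The substitution $\psi=(dr/d\rho)^{1/2}\chi$ transforms $\psi''=(u_\kappa-E)\psi$ into $\chi_{\rho\rho}=V\chi$, where
\begin{equation}\label{V}
V=-\frac{\rho^2(u_\kappa-E)}{\beta(1-\rho^2)}+\frac3{4\rho^2}-\frac{3\rho^2}{4(1-\rho^2)^2}=\frac{M^2-1}{4\rho^2}+\sum_{s\geq1}v_s\rho^{s-2}\,.
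\end{equation}
In particular $v_1=-d_3/\beta$ and $v_2=-(d_2+d_4)/\beta$. Put $\varepsilon=\kappa^2+E/\beta$, and give $\kappa$ \emph{weight} $3$ and $\varepsilon$ weight $4$. Since $\xi=-\beta/(1-\rho^2)$, each $v_s$ is a polynomial in $\kappa,\varepsilon$ of weight at most $s$. The only terms of weight exactly $s$ are
\begin{equation}\label{vtop}
n\kappa\ \text{ in }v_3\,,\qquad\varepsilon\ \text{ in }v_4\,,\qquad\kappa^2\ \text{ in }v_6\,.
\end{equation}
A solution $\rho^{(1-M)/2}\sum\chi_i\rho^i$ with $\chi_0=1$ satisfies $i(i-M)\chi_i=\sum_{s\ge1}v_s\chi_{i-s}$. It exists if and only if
\begin{equation}\label{Lam}
\Lambda=\sum_{s=1}^Mv_s\chi_{M-s}=\sum_{0=i_0<i_1<\dots<i_b=M}\ \frac{\prod_{a=1}^bv_{i_a-i_{a-1}}}{\prod_{a=1}^{b-1}i_a(i_a-M)}
\end{equation}
vanishes. We call a sequence $(i_a)$ in this sum a \emph{path}, and its differences \emph{steps}.

\begin{lemma}\label{Lloc}
{\rm(a)} $\Lambda=0$ identically in $\kappa$ and $\varepsilon$.

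{\rm(b)} If $\pi_0=0$, then $M\equiv1\pmod4$. If $\pi_0\neq0$, then $M\equiv2\pmod4$ and $\pi_1/\pi_0$ is independent of $\mu$. This ratio is $-2v_1$ for $M=2$, and $-\frac{18}{25}v_1$ for $M=6$.

{\rm(c)} If $n=0$, then $M=2$ and $U$ is bounded near the point.
\end{lemma}

\begin{proof}
(a) The equation with potential $u_-$ has a formal solution $\psi=\rho^{1+M/2}(1+\dots)$ without logarithms. By (\ref{Apsi}), $A\psi=\beta r_0MP^{(e)}\rho^{1-M/2}(1+\dots)$. This is a solution without logarithms for the potential $u_+$, with the smaller exponent.

(b) If $4$ divides $M$, then $\Lambda$ contains $\varepsilon^{M/4}$ with a nonzero coefficient. So $M=4l+1$, $4l+2$ or $4l+3$. For $i\leq4$ the constant term of $G$ does not enter the coefficient of $\rho^{i-6}$ in (\ref{det2}). Eliminating the rest of $G$ by (\ref{det1}), we get
\begin{equation}\label{rec}
(i-2)\big((i-2)^2-M^2\big)P^{(i)}=(4i-10)v_1P^{(i-1)}+4(i-4)\varepsilon P^{(i-4)}+\dots\,.
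\end{equation}
Each omitted term is $P^{(i-s)}$, with $s\geq2$, times a polynomial of weight at most $s$, which does not contain $\varepsilon$ if $s\leq5$. Hence $P^{(e+s)}=b_sP^{(e)}$ for $s<M$, where $b_s$ has weight at most $s$. Moreover $\varepsilon^l$ occurs in $b_{4l}$.

A monomial $\kappa^a\varepsilon^b$ in $b_s$ has degree $a+2b\leq\frac12(s-a)$. For $s<M$ this degree is at most $2l$, and for $s<4l$ it is less than $2l$. For $s\leq4l+1$ it equals $2l$ only for the monomial $\varepsilon^l$. Since $(\pi_0,\pi_1)\neq0$, the degree of $P$ is attained by $P^{(0)}$ or $P^{(1)}$. It follows that the expansion of $P_0$ begins exactly with $\rho^{e+4l}=\rho^{4l+2-M}$.

As $P_0$ has no pole, $M\neq4l+3$. If $M=4l+1$, then $\pi_0=0$. If $M=4l+2$, then $\pi_0\neq0$, and $\pi_1/\pi_0$ is the ratio of the coefficients of $\varepsilon^l$ in $b_{4l+1}$ and $b_{4l}$. For $M=2$, (\ref{rec}) gives $b_1=-2v_1$. For $M=6$ it gives $b_1=-\frac25v_1$, and the coefficients of $\varepsilon$ in $b_4$ and $b_5$ are $-\frac14$ and $\frac9{50}v_1$.

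(c) Here $P_0$ is even in $\rho$, so $\pi_1=0$ and $M=4l+2$. If $l\geq1$, the coefficient of $\kappa^2\varepsilon^{l-1}$ in $\Lambda$ is a nonempty sum of terms of one sign, contrary to (a). So $M=2$. Then $v_1=0$ by (b), and $v_2=0$ because $\Lambda=v_2-v_1^2$. Thus $U=d_1/\rho+O(1)$ and $P^{(1)}=0$. The coefficient of $\rho^{-3}$ in (\ref{det2}) now gives $3\beta P^{(3)}=-2d_1P^{(0)}$. Comparing the parts of highest degree, we find $d_1=0$.
\end{proof}

In case (c), the element of $\F$ that determines $U$ in Lemma \ref{Lwkb} is bounded, so it has no term $(\xi+\beta)^{-i-1/2}$. Consequently, \emph{$U$ is holomorphic and $P$ has no pole wherever $W$ is holomorphic and $r\neq0,\infty$.}

By (\ref{vtop}), the terms of weight $M$ in $\Lambda$ depend only on $M$ and $n$. Their vanishing has the following consequences, which are proved in the Appendix.

\begin{lemma}\label{Larith}
Let $M\geq6$.

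{\rm(a)} If $M\equiv2\pmod4$, then $n^2$ is real and positive. If in addition $n$ is a positive integer, then $(M,n)=(6,3)$.

{\rm(b)} If $M\equiv1\pmod4$ and $n$ is a positive even integer, then $(M,n)=(9,6)$.
\end{lemma}

\section{Solution of the determining equations for reflections}\label{refl}

\subsection{Construction of the intertwining operators}\label{constr}

For families 4 and 9 take, with $w=\rho/r$,
\begin{align}
\text{family 4:}&\quad P=\kappa\,, & G&=-\kappa^2w-\tfrac12\alpha\,;\label{PG4}\\
\text{family 9:}&\quad P=\kappa F\,, & G&=E+\tfrac12\kappa^2(\beta_1+\beta_2-F^2)\,.\label{PG9}
\end{align}
Equation (\ref{det1}) holds, and $R$ in (\ref{R}) is independent of $r$. For family 9 this follows from the identity $F^4-4\xi F^2=2(\beta_1+\beta_2)F^2-(\beta_1-\beta_2)^2$. It is an instance of the standard formula of second-order supersymmetry \cite{AICD}.

Next consider
\begin{equation}\label{ansatz}
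W=-Nw'\,,\qquad U=\tfrac14(N^2-1)w^2+\alpha w+c_1w^{-2}+c_2w^{-4}+{\rm const}\,,\qquad w^2=\xi+\beta\,.
\end{equation}
Since $\rho^{-2}=1-\beta w^{-2}$, families 5, 6 and 7 are of this form, with no term linear in $w$. They have, respectively,
\[
c_1=c_2=0\,;\qquad c_1\text{ arbitrary},\ \ c_2=\tfrac34\beta^3\,;\qquad c_1=\tfrac{45}4\beta^2,\ \ c_2=-\tfrac{21}4\beta^3\,.
\]
Let $P=\sum p_jw^j$ be a Laurent polynomial with $p_{-1}=0$, and $G=-\kappa N\int P\,dw$. Divide (\ref{det2}) by $w'$ and use $w'^2=(w^2-\beta)^3/w^2$. The equation becomes $\cL P={\rm const}$, where the constant is absorbed by the integration constant in $G$, and
\begin{equation}\label{cL}
\begin{split}
\cL w^j={}&f_jw^{j+1}-(4j+2)\alpha w^j+j(4\cE-3\beta j^2)w^{j-1}+(j-1)\big(3\beta^2j(j-2)-4c_1\big)w^{j-3}\\
&-(j-2)\big(\beta^3j(j-4)+4c_2\big)w^{j-5}\,,\qquad f_j=\frac{\big((j+1)^2-N^2\big)\big((j+1)^2-4\kappa^2\big)}{j+1}\,.
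\end{split}
\end{equation}
Here $-\cE=-E-\beta\kappa^2+{\rm const}$ is the constant term of $S$ as a function of $w$. It suffices to find a solution over $\C(\kappa,E)$ and to clear denominators.

\medskip\noindent{\bf Family 5.} Since $f_{N-1}=0$, $\cL$ maps the even polynomials of degree at most $N-1$ into the odd polynomials of degree at most $N-2$. The second space has smaller dimension, so $\cL$ has a kernel.

\medskip\noindent{\bf Families 6 and 7.} Solving downwards from $p_{N-1}=1$, we find an odd polynomial $P_+$ such that $\cL P_+$ has no positive powers of $w$. Its coefficient $p_1$ has exact degree $\frac N2-1$ in $\cE$, so $p_1\neq0$. In family 6, $\cL w$ and $\cL w^3$ have no negative powers, and $P=P_+$ is a solution.

In family 7, $\cL P_+$ is a combination of $1,w^{-2},w^{-4}$, and
\[
\cL w^{-3}=f_{-3}w^{-2}-3(4\cE-27\beta)w^{-4}\,.
\]
Adding a multiple of $w^{-3}$ to $P_+$, we obtain $P$ with $\cL P=Cw^{-2}+C'$. By (\ref{R}), $P\,\cL P$ is the $w$-derivative of a Laurent polynomial. Its residue $Cp_1$ therefore vanishes, and $C=0$.

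\medskip\noindent{\bf Family 8.} Changing the signs of $W$ and $\kappa$ if necessary, we take the upper sign. Put
\[
\tilde u(\kappa,b)=\kappa^2\xi+\frac{\kappa N\xi}\rho+\frac{N^2-1}4\,\xi+\frac{b^2}{w^2}+\frac b{\rho^3}\,.
\]
For the pair $u_\pm=\tilde u(\pm\kappa,\pm b)$ we have $D=-(\kappa N+bw^{-2})w'$. For even $j$ the operator $\cL$ is given by (\ref{cL}), with $\alpha=c_2=0$ and $c_1=b^2$, plus the terms
\[
\frac{8\kappa Nb\,j}{j^2-1}\,w^{j-1}+\frac{4b^2}{j-1}\,w^{j-3}\,.
\]
The negative powers again cancel for $j=0,2,4$. The argument for family 5 shows that $\tilde u(\kappa,b)$ and $\tilde u(-\kappa,-b)$ are intertwined.

Now let $b=\frac12N\beta$ and $g=-\frac1r\big(\kappa+\frac N{2\rho}\big)$. Using $\xi(\rho^2-1)=\beta$, we find
\begin{equation}\label{fam8}
u_\kappa=g^2+g'\,,\qquad g^2\pm g'=\tilde u\big(\kappa\pm\tfrac12,\pm b\big)-\tfrac14N^2\beta\,.
\end{equation}
So $\partial_r-g$ intertwines $u_\kappa$ with $\tilde u(\kappa-\frac12,-b)-\frac14N^2\beta$. This in turn is intertwined with $\tilde u(\frac12-\kappa,b)-\frac14N^2\beta=u_{-\kappa}$.

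\subsection{Completeness of the list}\label{complete}

We first determine $W$. Suppose that $t\geq2$ in (\ref{prod}), and let $\beta_1\neq0$. At a zero of $w_1$ we have $B\neq1$, so $\pi_1/\pi_0$ is constant by Lemma \ref{Lloc}. If $n_1$ is even, (\ref{pi}) shows that this ratio has a pole at $y=0$. Hence $n_1$ is odd and $B_{\rm o}$ is a nonzero constant multiple of $yB_{\rm e}$. Since $B_{\rm e}$ and $B_{\rm o}$ are coprime, $B$ is linear. The same argument applies to $w_2$ if $\beta_2\neq0$. Two cases remain:
\begin{align*}
&\text{Case I:}&&W=-Nw'\,,\quad N\geq1\,;\\
&\text{Case II:}&&W=-Nw_1'-w_2'\,,\quad\beta_1\neq0\,,\quad N\text{ odd},\quad N=1\text{ or }\beta_2=0\,.
\end{align*}

\medskip\noindent{\bf Behavior at $r=0$.} Expand with $y=r^{-1}+O(r)$. Of the two factors $y\mp w_j$, one has exact order $-1$ and the other exact order $1$. If $r^2W\to N_*\neq0$, it follows that $P_0$ has order $1-|N_*|$. The value $N_*=0$ occurs only in Case II with $N=1$, and then $P_0=-c(\mu)(w_1+w_2)$ has order $1$.

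So $P\sim r^e$ with $e\leq1$, and $D=O(r^{-2})$. If $U\sim r^{-a}$ with $a>2$, then $4SP'+2S'P$ has exact order $e-a-1$, while the other terms of (\ref{det2}) have order at least $e-3$. Hence
\begin{equation}\label{zero}
U=O(r^{-2})\qquad\text{at every point over }r=0\,.
\end{equation}

\noindent{\bf Behavior at $r=\infty$.} By (\ref{prod}), $P_0$ has a nonzero limit, except in Case I with $\beta=0$ and $N$ even, when $P_0\sim r^{-1}$. So $P\sim r^e$ with $e\geq-1$. The terms $P'''$ and $DG$ are $O(r^{e-3})+O(r^{-2})$. If $U\sim r^a$ with $a>0$, the coefficient $4e+2a$ of $r^{e+a-1}$ must vanish, so $e=-1$ and $a=2$. Apart from this possibility $U$ is bounded, and then the term $4SP'$ shows that $P$ is bounded.

\medskip\noindent{\bf Case I.} Here (\ref{wkbr}) reads
\[
U\in\frac{N^2-1}{12}\,\frac d{dw}\,\frac{(w^2-\beta)^3}{w^3}+w\F\,.
\]
By Section \ref{local} and the bounds just obtained, $U$ has the form (\ref{ansatz}). If $\beta\neq0$, the involution $(r,w)\mapsto(-r,w)$ preserves the determining equations and $P_0$, so we may replace $P$ and $G$ by their even parts. For every $\beta$, then, $P$ is rational in $w$, with poles only at $w=0,\infty$. Since $G$ is meromorphic, $p_{-1}=0$. By (\ref{cL}) the highest power in $P$ is $w^{N-1}$.

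We shall use the following fact:
\begin{equation}\label{alpha}
\text{if $N\geq2$ and $\alpha\neq0$, then $p_0\neq0$ for $N$ even, and $p_1\neq0$ for $N$ odd.}
\end{equation}
To see it, normalize $p_{N-1}=1$. For $0\leq j\leq N-2$ we have
\[
f_jp_j=(4j+6)\alpha p_{j+1}-4(j+2)\cE p_{j+2}+\dots\,,
\]
where the dots stand for multiples of $p_{j+2},p_{j+4},p_{j+6}$ with coefficients independent of $\cE$. For large real $\kappa$ all these $f_j$ are positive. By induction, $p_{N-1-2i}$ and $p_{N-2-2i}$ have degree at most $i$ in $\cE$, as long as the indices are nonnegative. The coefficient of $(-\cE)^i$ is positive in the first, and a positive multiple of $\alpha$ in the second. This proves (\ref{alpha}).

\smallskip
i) $\beta=0$. Then $w=\pm1/r$ and $c_2=0$. If $c_1\neq0$, then $N$ is even and $p_0=0$, so $\alpha=0$. Since $u_\kappa=\big((\kappa\pm\frac N2)^2-\frac14\big)\xi\pm\alpha/r+c_1r^2+{\rm const}$, a change of $\gamma$ brings $H$ into family 1 or 2.

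\smallskip
ii) $\beta\neq0$, $N$ odd. At $w=0$ we have $v_1=0$ and $\pi_0\neq0$. By Lemmas \ref{Lloc} and \ref{Larith}, $M=2$ or $(M,N)=(6,3)$. Let $M=2$. Then $c_2=0$ by (\ref{d4}), $c_1=0$ because $\Lambda=v_2$, and $p_1=0$ by (\ref{rec}). By (\ref{alpha}), $N=1$ or $\alpha=0$. We obtain families 4 and 5.

\smallskip
iii) $\beta\neq0$, $N$ even. Now $v_1=0$ and $\pi_0=0$, so $M=1$, $M=5$ or $(M,N)=(9,6)$. If $M=1$, then $d_4=\frac34\beta$ and $p_0=0$, so $\alpha=0$. This is family 6. If $M=5$, then $d_4=-\frac{21}4\beta$ and
\[
\Lambda=v_5-\tfrac13v_2v_3\,,\qquad v_3=N\kappa\,,\qquad v_5=2N\kappa-\frac\alpha{\beta r_0}\,.
\]
Hence $\alpha=0$ and $v_2=6$, that is, $d_2=-\frac34\beta$. This is family 7.

\medskip\noindent{\bf Case II.} If $\beta_2=0$, we change the signs of $W$ and $\kappa$ if necessary so that $w_2=1/r$. Let $U_*$ be the potential of family 9 if $N=1$, and of family 8 if $N\geq3$. Both $U$ and $U_*$ satisfy (\ref{wkbr}), so
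\[
U-U_*=\frac{w_1w_2\,f}{w_1+Nw_2}\,,\qquad f\in\F\,.
\]
By Section \ref{local} and the boundedness at infinity, $f=f_1(1/w_1)+f_2(1/w_2)+f_0(\xi)$. Here $f_0$ is a polynomial, $f_1$ and $f_2$ are odd polynomials, and $f_2$ is linear if $\beta_2=0$.

At a branch point of $W$ we have $M=2$ or $(M,N)=(6,3)$. If $M=2$, then $d_4=0$, $v_1=-\pi_1/(2\pi_0)$ and $v_2=v_1^2$ are determined by $W$. They are therefore the same for $U$ and $U_*$, and $U-U_*=O(1/\rho)$. So, outside the case $(6,3)$, $f=C_1/w_1+C_2/w_2+f_0(\xi)$.

\smallskip
i) $N=1$. At a point over $r=0$ where $w_1+w_2=O(r)$, the bound (\ref{zero}) gives $f_0=0$. Then $U-U_*=(C_1w_2+C_2w_1)/F$ is a linear combination of $1$ and $F^{-2}$. This is family 9.

\smallskip
ii) $N\geq3$. Now (\ref{zero}) shows that $f_0$ is constant. There are two finite points with $w_1+Nw_2=0$, exchanged by $(w_1,w_2)\mapsto(-w_1,-w_2)$. At both of them $U$ is regular, so $f$ vanishes. Since $f-f_0$ is odd, $f_0=0$. If $M=2$, we also get $C_1=NC_2$, so $U-U_*$ is constant. This is family 8.

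In the case $(6,3)$, $f_0=0$ shows that $U-U_*$ is invariant under the change of signs and bounded at $r=0$. It is thus a rational function of $\rho=w_1/w_2$, with its only pole at $\rho=0$. Hence it is a polynomial of degree at most $4$ in $1/\rho$.

\subsection{The exceptional pairs $(6,3)$ and $(9,6)$}

It remains to exclude these pairs. Put $\tilde\kappa=\kappa$ in Case I and $\tilde\kappa=\kappa+\frac12$ in Case II. By (\ref{ansatz}) and (\ref{fam8}),
\[
u_\kappa=\tilde\kappa^2\xi+\frac{\tilde\kappa N\xi}\rho+\frac{N^2-1}4\,\xi+\alpha w+(\text{polynomial of degree}\leq4\text{ in }1/\rho)\,.
\]
The polynomial has constant coefficients. It is even in Case I, and $\alpha=0$ in Case II. Then (\ref{V}) becomes
\[
V=\frac{M^2-1}{4\rho^2}+\frac{v_1}\rho+v_2+\frac{\theta\rho+\tilde\varepsilon\rho^2}{1-\rho^2}+\frac{N\tilde\kappa\rho+\big(\tilde\kappa^2+\frac14N^2-1\big)\rho^4}{(1-\rho^2)^2}-\frac{\alpha\rho^3}{\beta r(1-\rho^2)}\,.
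\]
Here $\tilde\varepsilon=\tilde\kappa^2+E/\beta+{\rm const}$ and $\theta$ is a constant. In Case I, $v_1=\theta=0$.

\medskip\noindent{\bf The pair $(6,3)$.} Put $c=\chi_1=-v_1/5$. In Case I, $c=0$. In Case II, (\ref{pi}) gives $\pi_1/\pi_0=3$, so $c=\frac56$ by Lemma \ref{Lloc}(b). Sorting the paths according to how they pass the point $3$, we get
\[
\Lambda=v_6+2cv_5+(2\chi_2+c^2)v_4+2c\chi_2v_3+\chi_2^2v_2-9\chi_3^2\,.
\]
We have $v_3=\theta+3\tilde\kappa$, $v_4=\tilde\varepsilon$, $cv_5=c(\theta+6\tilde\kappa)$ and $v_6=\tilde\varepsilon+\tilde\kappa^2+\frac54$. The coefficient of $\tilde\varepsilon$ gives $\chi_2=-\frac12(1+c^2)$, hence $v_2=4+9c^2$. The coefficient of $\tilde\kappa$ gives $\chi_3=\frac12(c^3-3c)-\frac13\tilde\kappa$, hence $\theta=7c-16c^3$. What remains is
\[
\Lambda=\tfrac14(4c^2-1)(16c^4-9)\,,
\]
and this is nonzero for $c=0$ and for $c=\frac56$.

\medskip\noindent{\bf The pair $(9,6)$.} This occurs only in Case I. At $\kappa=0$ the coefficient of $\tilde\varepsilon$ in $\Lambda$ comes from the paths with steps $4$ and $5$, and it gives $\alpha=0$. Then $v_{2i+1}=6i\kappa$. The coefficient of $\kappa$ in $\Lambda$ comes from the paths with one odd step. It equals $6(C_6+2C_4+3C_2+4)$, where $\sum C_i\rho^i=(\sum\chi_i\rho^i)^2$ at $\kappa=0$. With $z=\chi_2=-v_2/14$ we have
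\[
\chi_4=\tfrac1{20}(14z^2-\tilde\varepsilon)\,,\qquad\chi_6=-\tfrac1{18}\big(8+(1+z)\tilde\varepsilon-14z\chi_4\big)\,,
\]
and so
\[
45\,(C_6+2C_4+3C_2+4)=112z^3+216z^2+270z+140-(13z+14)\,\tilde\varepsilon\,.
\]
The cubic does not vanish at $z=-\frac{14}{13}$, because $13$ does not divide $112$. Thus neither exceptional pair occurs.

\section{Solution of the determining equations for shifts}\label{shift}

\subsection{Construction of the intertwining operators}

We use the classical factorizations \cite{IH}. In family 1 the operator $(2\kappa+1)\big(\partial_r-(\kappa+\frac12)/r\big)-\alpha$ intertwines $h(\kappa)$ with $h(\kappa+1)$. In family 2 write $h(\kappa)=h^0(\kappa)+q\omega\kappa$. Then
\[
a_\pm h^0(\kappa)=\big(h^0(\kappa+1)\mp2\omega\big)a_\pm\,,\qquad a_\pm=\partial_r-\frac{\kappa+\frac12}r\mp\omega r\,.
\]
Since $q$ is rational, there are integers $n_\pm$ with $m=n_++n_->0$ and $2(n_--n_+)=qm$. Compose $n_+$ operators $a_+$ and $n_-$ operators $a_-$, with suitably shifted $\kappa$, where a negative number means that transposes are used. The product intertwines $h(\kappa)$ with $h(\kappa+m)$.

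\subsection{Completeness of the list}

\noindent{\bf Finite singular points.} Let $W$ be singular at $r_0\neq0,\infty$. By (\ref{wkbs}) it has a pole of odd order $d$ in $\rho$. Then $(r^3W^2)'$ has a pole of even order $2d+2$, whereas the singular parts of elements of $r^{-1}\F$ are odd in $\rho$. So $U$ has a pole of order $a\geq2d+2$. Also $P\sim\rho^e$ with $e\leq0$, because $P_0$ does not vanish at $r_0$.

If $d\geq3$, then $4SP'+2S'P$ has exact order $e-a-2$. The term $P'''$ has order at least $e-6$, and $DG$ has order at least $e+2-2d$. This contradicts (\ref{det2}).

If $d=1$, then (\ref{Wloc}) holds with $n\neq0$, and (\ref{wkbs}) gives $d_4=\frac12n^2\beta$. By (\ref{d4}), $M^2=4-2n^2$, so $M\neq2$. By Lemma \ref{Lloc}, $M\equiv2\pmod4$. Hence $M\geq6$ and $n^2<0$, contrary to Lemma \ref{Larith}(a).

So $W$ has no such singularity. By Section \ref{local}, $W$, $U$, $P$ and $G$ are Laurent polynomials in $r$, and
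\begin{equation}\label{laur}
W\in r^{-3}\C[r^{-2}]+r^{-2}\C[r^2]\,,\qquad U+\tfrac14\xi+\tfrac14(r^3W^2)'\in r^{-1}\C[r^{-2}]+\C[r^2]\,.
\end{equation}

\medskip\noindent{\bf The origin.} Here $P\sim r^e$ with $e\leq1-m$, the order of $P_0$. Suppose that $W\sim\delta r^{-d}$ with $d\geq3$. By (\ref{laur}), the coefficient of $r^{2-2d}$ in $U$ is $\frac14(2d-3)\delta^2$. The term $DG$ has exact order $e+1-2d$, so (\ref{det2}) allows no higher pole in $U$. Comparing the coefficients of $r^{e+1-2d}$, we get
\[
(2d-3)(d-1-e)^2=m^2\,.
\]
This is impossible, since $d-1-e>m$.

Hence $W=O(r^{-2})$, and $U=O(r^{-2})$ by the argument used for (\ref{zero}). We absorb the term of $W$ proportional to $\xi$ by changing $\gamma$, which only translates $\kappa$. Then, by (\ref{laur}),
\[
W\in\C[r^2]\,,\qquad U\in-\tfrac14\xi+\frac\alpha r+\C[r^2]\,.
\]
If $W=0$, then (\ref{SDs}) coincides with (\ref{SDr}) for the potentials $m\xi$ and $U+\frac14m^2\xi$. Case I\,i) of Section \ref{complete} then gives family 1, or family 2 with $q=0$.

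\medskip\noindent{\bf Infinity.} Let $W\sim\delta r^g$ with $\delta\ne0$ and $g\geq0$ even. We have $P\sim r^e$ with $e\geq-1$. Since $G'=DP$ has no term $r^{-1}$, $e+g+1>0$. The term $DG$ has exact degree $e+2g+1$ in $r$, and it can only be cancelled by $4SP'+2S'P$. This gives
\begin{equation}\label{infty}
U\sim sr^{2g+2}\,,\qquad s=\frac{m^2\delta^2}{4(e+g+1)^2}\neq0\,.
\end{equation}

\smallskip
i) $g=0$. Then $W=\delta$ and $s=\omega^2$, with $\delta/\omega$ rational. To see that $\alpha=0$, put $E=-\lambda^2$ and solve the Riccati equations in powers of $1/\lambda$:
\[
\eta_\pm=\lambda+\frac{u_\pm}{2\lambda}-\frac{u_\pm'}{4\lambda^2}+\frac{u_\pm''-u_\pm^2}{8\lambda^3}+\dots\,.
\]
As in (\ref{ric}), $\eta_+-\eta_-=\Phi'/\Phi$. The coefficients of $\Phi$ are Laurent polynomials in $r$, and the leading one is independent of $r$. So $u_+^2-u_-^2$ is the derivative of a Laurent polynomial, and its residue $2m\delta\alpha$ vanishes. This is family 2.

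\smallskip
ii) $g\geq2$. Grade by giving $r$, $\kappa$, $E$ the degrees $1$, $g+2$, $2g+2$. The leading parts of $S$ and $D$ are
\[
\hat S=\kappa^2r^{-2}+\kappa\delta r^g+sr^{2g+2}-E\,,\qquad\hat D=m\kappa r^{-2}+\tfrac12m\delta r^g\,.
\]
As in Section \ref{top}, the leading parts of $P$ and $G$ give nonzero functions $\hat\Phi_\pm=\hat G\pm\hat S^{1/2}\hat P$. They satisfy $\hat\Phi_\pm'=\pm\hat D\hat S^{-1/2}\hat\Phi_\pm$, and their product is independent of $r$. Hence $\partial_E\log(\hat\Phi_+/\hat\Phi_-)=Z\hat S^{-1/2}$, where $Z$ is a Laurent polynomial in $r$ over $\C(\kappa,E)$. Differentiating in $r$, we find $\hat SZ'-\frac12\hat S'Z=\hat D$. The operator on the left maps $r^j$ to
\[
(j+1)\kappa^2r^{j-3}-jEr^{j-1}+\big(j-\tfrac g2\big)\kappa\delta r^{j+g-1}+(j-g-1)sr^{j+2g+1}\,.
\]
The first term shows that all exponents in $Z$ are at least $-1$. The last term shows that all exponents other than $g+1$ are at most $-1$. So $Z=z_1r^{g+1}+z_2r^{-1}$. The coefficients of $r^g$, $r^{-2}$ and $r^{g-2}$ give
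\[
-2(g+1)Ez_1=m\delta\,,\qquad Ez_2=m\kappa\,,\qquad2\kappa z_1=\delta z_2\,.
\]
These equations imply $g+1=-1$, a contradiction. Thus only families 1 and 2 admit a shift.

\section{Discussion of results}\label{results}

The four first-order systems of \cite{WY} are the following. The system $V_0=V_1=1/r^2$ is family 1 with $\gamma=\frac32$ and $\alpha=0$. The systems $V_1=1/r^2$ and $V_1=1/(2r^2)$ are family 3 with $\gamma=\frac32$ and $\gamma=1$. The remaining one is family 4 with $\gamma=1$ and $\alpha=0$.

Family 1 is the system of \cite{RGW}. Family 2 contains the oscillators of \cite{UT,Bal,HBS}, and its rationality condition is the analogue of the one for the Fock--Darwin system \cite{DKNN}. The spin-orbital potential of family 6 with $N=2$ and $\gamma=1$ was found in \cite{DWY}.

For $\gamma=1$ the reflection is $k\mapsto-k$, and (\ref{lift}) with $Y=\Sigma$ is a pseudoscalar. For family 4 it is
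\[
X=\frac{(\vec\sigma,\vec x)}r\Big(K\Big(\partial_r+\frac1r\Big)+\frac\rho r\,K^2+\frac\alpha2\Big)\,.
\]
This integral has order two, as does the one obtained from (\ref{PG9}) for family 9. We have not found family 9, or family 4 with $\alpha\neq0$, in the earlier work. The analysis of pseudoscalars in \cite{DWY} uses only particular solutions of a nonlinear equation for $V_1$. Families 5, 7 and 8, and family 6 with $N\geq4$, also appear to be new.

The simplest member of family 5 is
\[
V_0=\frac3{2r^2}\Big(1+\frac1\rho\Big)\,,\qquad V_1=\frac1{2r^2}\Big(1+\frac3\rho\Big)\,,\qquad\rho=\pm\sqrt{1+\beta r^2}\,.
\]
With $w=\rho/r$, equation (\ref{cL}) gives
\[
P=E+\beta(\kappa^2-1)+(1-4\kappa^2)w^2\,,\qquad G=-3\kappa\big(E+\beta(\kappa^2-1)\big)w-\kappa(1-4\kappa^2)w^3\,.
\]
The corresponding integral is a third-order pseudoscalar.

\section{Conclusions and outlook}\label{conclusion}

We collect our results in one statement.

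\begin{theorem}\label{main}
Let $V_0$ and $V_1$ be smooth on an open interval $I\subset(0,\infty)$.
\begin{enumerate}
\item The Hamiltonian \eqref{H} has an integral of motion, of any finite order, that is not a polynomial in $H$, $\sL$ and $\vec J$ if and only if $V_0$ and $V_1$ are given by \eqref{WU} and one of the nine families of Table \ref{tab}.
\item In families 1 and 2 there is an integral $X\neq0$ with $[\sL,X]=mX$ for some integer $m>0$.
\item For every other Hamiltonian in the table, some nonzero integral anticommutes with $\sL+\gamma$, and all integrals commute with $\big(\sL+\gamma\big)^2$.
\item In families 5--8 every nontrivial integral has order at least $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas \ref{Ltriv} and \ref{Lred}, a nontrivial integral exists exactly when a reflection or a shift is admissible. These were classified in Sections \ref{refl} and \ref{shift}. This proves statement 1, and Lemma \ref{Lred}(a) gives statement 2.

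Two different reflections compose to a shift. Outside families 1 and 2, therefore, the only admissible map other than the identity is $\kappa\mapsto-\kappa$. Statement 3 now follows from Lemma \ref{Lred}(a), and from Lemma \ref{Lred}(b) with $f(k)=(k+\gamma-1)^2$.

Finally, in families 5--8 a nontrivial integral of order $n$ yields an operator $A$ of order at most $n$ for this reflection. By Section \ref{top}, the order of $A$ is at least $\sum n_j\geq N$.
\end{proof}

If the potentials are real and $X$ is a nontrivial integral, then $X+X^\dagger$ and $i(X-X^\dagger)$ are formally Hermitian integrals, and at least one of them is nontrivial. So the classification is unchanged if Hermiticity is required.

Statements 2 and 3 are a form of Bertrand's theorem for the spin-orbital interaction. Only the Coulomb and oscillator families have integrals that connect more than two eigenspaces of $\sL$ with one another. The seven other families pair these eigenspaces two by two.

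The theorem concerns differential expressions. Self-adjoint realizations and spectra of the new systems remain to be studied. The reduction of Section \ref{reduction} should also have an analogue for two particles of spin $\frac12$, where it would lead to intertwining relations between matrix radial operators.

\renewcommand{\theequation}{A-\arabic{equation}}
\setcounter{equation}{0}
\section*{APPENDIX}

Here we prove Lemma \ref{Larith}. For a positive integer $L$, let $\Lambda_L(\varepsilon)$ be the sum (\ref{Lam}) with $M$ replaced by $L$, with $v_3=n$, $v_4=\varepsilon$, $v_6=1$, and with all other $v_s=0$. By (\ref{vtop}) and Lemma \ref{Lloc}(a), $\Lambda_M$ is the zero polynomial. Put $\varphi(i)=i(M-i)$. The \emph{mass} of a path is the product of $1/\varphi(i)$ over its interior points.

We use the following theorem of Breusch \cite{Br}; see also Erd\H{o}s \cite{Er}. \emph{For every integer $x\geq7$ there is a prime $p\equiv3\pmod4$ with $x<p<2x$.}

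\medskip\noindent{\bf i) Bounds for $n$}

Let $M=4l+2$ with $l\geq1$. The coefficient of $\varepsilon^{l-1}$ gives $m_6=n^2m_{33}$. Here $m_6$ is the total mass of the paths with one step $6$, and $m_{33}$ is that of the paths with two steps $3$, all other steps being $4$. Splitting the step $6$ into two steps $3$ is injective, and it divides the mass by at most $M^2/4$. Hence
\begin{equation}\label{b2}
0<n^2\leq M^2/4\,.
\end{equation}
For $M=6$ we get $n^2=9$.

Let $M=4l+1$ with $l\geq2$, and $n\neq0$. The coefficient of $\varepsilon^{l-2}$ gives, in the same notation, $m_{36}=n^2m_{333}$. For $M=9$ this is $n^2=36$. For $M=13$ we have $m_{36}=1/210$ and $m_{333}=11/113400$, so $n^2=540/11$ and $n$ is not an integer. For $l\geq4$ we claim that
\begin{equation}\label{b1}
n^2\leq\max\big(M^2/4,\ 9M-45\big)\,.
\end{equation}
Map each path counted in $m_{36}$ to a path counted in $m_{333}$ by splitting its step $6$, with one exception: consecutive steps $(4,6,3,4)$ are replaced by $(3,4,3,4,3)$.

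In the exceptional case the points $i$, $i+9$ are replaced by $i-1$, $i+3$, $i+10$. Since $\log\varphi$ is concave, $\varphi(i-1)\varphi(i+10)\leq\varphi(i)\varphi(i+9)$. So in every case the mass is divided by at most $M^2/4$.

The map is injective, except that the two paths beginning with $(3,6)$ and $(6,3)$ have the same image, as do the two paths ending in this way. Such a pair has $\varphi(3)+\varphi(6)=9M-45$ times the mass of its image. This proves (\ref{b1}).

\medskip\noindent{\bf ii) Choice of a prime}

Let $n$ be a positive integer. If $M=4l+2\geq10$, choose a prime $p\equiv3\pmod4$ with $M/2<p<M$; for $M=10$ take $p=7$. By (\ref{b2}), $p$ does not divide $n$.

If $M=4l+1\geq17$ and $n$ is even, choose a prime $p\equiv3\pmod4$ with $l<p\leq2l$; for $l=4,5,6$ take $p=7$. Then $2p<M\leq4p-3$ and $p\geq7$. Suppose that $p$ divides $n$. Then $n^2\geq4p^2>M^2/4$, and also $4p^2>36p-72\geq9M-45$. This contradicts (\ref{b1}), so again $p$ does not divide $n$.

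In both cases write $M=ap+M'$ with $0\leq M'<p$. In the first case $a=1$, and in the second $a=2$ or $3$. It follows that one of $M'$ and $p-M'$ is congruent to $0$ modulo $4$, and the other to $3$.

\medskip\noindent{\bf iii) Reduction modulo $p$}

The polynomial $\hat\Lambda_L=\Lambda_L\prod_{i=1}^{L-1}i(i-L)$ has integer coefficients. In it, each path contributes the product of its $v_s$ and of the numbers $i(i-L)$ at the points that it skips. Modulo $p$, therefore, only the paths through all points $i\equiv0,M\pmod p$ contribute to $\hat\Lambda_M$.

These points divide $[0,M]$ into segments of lengths $M'$ and $p-M'$. On a segment of length $L$ starting at $i_0$ we have $i(i-M)\equiv i'(i'-L)\pmod p$, where $i'=i-i_0$. Hence $\hat\Lambda_M$ is congruent to a product of polynomials $\hat\Lambda_L$ with $0<L\leq p$ and $L\equiv0$ or $3\pmod4$. It suffices to show that none of them vanishes modulo $p$.

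For such $L$, all the numbers $i(i-L)$ with $0<i<L$ are prime to $p$. If $L=4s$, the coefficient of $\varepsilon^s$ in $\Lambda_L$ comes from a single path, and it is a unit modulo $p$. If $L=4s+3$, put $b=1-\frac L4=\frac14-s$. By the Chu--Vandermonde identity, the coefficient of $\varepsilon^s$ in $\Lambda_L$ is
\[
\frac n{16^s}\sum_{i=0}^s\frac1{i!\,(b)_i\,(s-i)!\,(b)_{s-i}}=\frac{n\,(2b+s-1)_s}{16^s\,s!\,(b)_s^2}=\frac{(-1)^s\,n\,(2s+1)!!}{32^s\,s!\,(b)_s^2}\,,
\]
where $(b)_i$ is the rising factorial. This is also a unit modulo $p$, since $p\nmid n$ and $2s+1<p$.

Thus $\hat\Lambda_M\not\equiv0\pmod p$, a contradiction. The only remaining pairs are $(M,n)=(6,3)$ and $(9,6)$, and Lemma \ref{Larith} is proved.

\end{document}
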